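\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathcal J_\beta}
\newcommand{\E}{\mathcal E_\beta}
\newcommand{\bu}{\boldsymbol u}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}

\title[Least Energy Solutions with Arbitrary Frequencies]{Least Energy Solutions for Schr\"odinger Systems with Neumann Boundary Conditions and Arbitrary Frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the system
\[
-\Delta u+\lambda_1u=u^3+\beta uv^2,\qquad -\Delta v+\lambda_2v=v^3+\beta u^2v
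\]
with Neumann conditions in a bounded $C^2$ domain of $\R^N$, $N\le4$, for arbitrary $\lambda_1,\lambda_2\in\R$. We prove that ground states exist for every $\beta\le0$, which completes a theorem of Mauro, Schiera and Tavares for $\beta>0$.

For $N\le3$, apart from a resonance at $\beta=-1$, we show that a least energy solution exists as soon as some solution has two nonzero components. In intervals and rotationally symmetric domains this gives least energy solutions for all $\lambda_1,\lambda_2$ and all $\beta\neq1$, and we show that the value $\beta=1$ must be excluded. In general domains we obtain them for all $\lambda_1,\lambda_2$ when $\beta<-1$, and for all $\beta<0$ when one $\lambda_i$ is non-negative. In the critical case $N=4$ we obtain them for all $\lambda_1,\lambda_2$ when $\beta<0$ is small or large. The subcritical results have Dirichlet counterparts.
\end{abstract}

\maketitle

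\noindent\textbf{Keywords:} Gradient elliptic systems, indefinite problems, least energy solutions, \L ojasiewicz inequality, Neumann boundary conditions.\\
\noindent\textbf{2020 MSC:} 35B33, 35B38, 35J47, 35J50, 35J57.

\section{Introduction}

This paper concerns the system
\begin{equation}\tag{$\mathcal P_\beta$}\label{P}
\begin{cases}
-\Delta u+\lambda_1u=u^3+\beta uv^2&\text{in }\Omega,\\
-\Delta v+\lambda_2v=v^3+\beta u^2v&\text{in }\Omega,\\
\partial_\nu u=\partial_\nu v=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^N$, $N\le4$, is bounded, connected and of class $C^2$. Its solutions describe two standing waves with frequencies $\lambda_1,\lambda_2\in\R$, which attract each other if $\beta>0$ and repel each other if $\beta<0$.

If one component vanishes, the other solves
\begin{equation}\tag{$\mathcal Q_\lambda$}\label{Q}
-\Delta z+\lambda z=z^3\ \text{ in }\Omega,\qquad \partial_\nu z=0\ \text{ on }\partial\Omega,
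\end{equation}
with $\lambda=\lambda_1$ or $\lambda=\lambda_2$. Nonzero solutions of \eqref{P} of this kind are called \emph{semi-trivial}, and those with $u,v\not\equiv0$ are called \emph{fully non-trivial}. We ask for which parameters the energy has a minimum among the latter.

\subsection{State of the art}
We write $0=\mu_1<\mu_2\le\dots$ for the Neumann eigenvalues of $-\Delta$, and $\mu_j^D$ for the Dirichlet ones.

\smallskip\noindent\textbf{The scalar equation.}
Least energy solutions of indefinite subcritical equations were constructed by Szulkin and Weth \cite{SW}. The critical Neumann problem was solved by Adimurthi and Mancini \cite{AM} and Wang \cite{Wang} for $\lambda>0$, and by Comte and Knaap \cite{CK} for $\lambda\le0$.

\smallskip\noindent\textbf{The system with Dirichlet boundary conditions.}
In the definite case $\lambda_i>-\mu_1^D$, least energy solutions were obtained by Lin and Wei \cite{LW} for $N\le3$ and by Chen and Zou \cite{CZ} for $N=4$. In the indefinite case, Clapp and Szulkin \cite{CS} treated large $\beta>0$. Xu, Su and Tian treated small couplings in \cite{XST1} and gave an explicit range of large $\beta>0$ in \cite{XST2}. Noris and Ramos \cite{NR} proved a multiplicity result for strong competition and equal frequencies. The existence of least energy solutions for $\beta<-1$ and $\lambda_1,\lambda_2\le-\mu_1^D$ is listed as open in \cite{MST}.

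\smallskip\noindent\textbf{The system with Neumann boundary conditions.}
The closest work is that of Mauro, Schiera and Tavares \cite{MST}. For $\beta>0$ they prove that ground states always exist, and they find least energy solutions for small and for large $\beta$. For $\beta<0$, their Theorems 1.5--1.8 give least energy solutions in four cases:
\begin{itemize}
\item $N\le4$, $\lambda_1,\lambda_2>0$ and any $\beta<0$;
\item $N\le3$, $\lambda_1>0=\lambda_2$ and $|\beta|$ large;
\item $N\le4$, $\lambda_1=\lambda_2\le0$ and $|\beta|$ small, if $-\lambda_1$ is not a positive eigenvalue;
\item $N\le3$, $\lambda_1=\lambda_2=0$ and $|\beta|$ large.
\end{itemize}
Their final remark adds the case $\lambda_1=\lambda_2<0$, $\beta<-1$, where a constant solution has negative energy. Blowing-up solutions for $N=4$ and large positive frequencies were later built by Guo, Pistoia and Wen \cite{GPW}.

\subsection{Main results}
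The energy is defined on $H=H^1(\Omega)\times H^1(\Omega)$ by
\[
\J(u,v)=\frac12\int_\Omega\big(|\nabla u|^2+\lambda_1u^2+|\nabla v|^2+\lambda_2v^2\big)-\frac14\int_\Omega\big(u^4+2\beta u^2v^2+v^4\big).
\]
We consider three levels:
\begin{align*}
g_\beta&=\inf\{\J(u,v):\J'(u,v)=0,\ (u,v)\ne(0,0)\},\\
l_\beta&=\inf\{\J(u,v):\J'(u,v)=0,\ u\not\equiv0,\ v\not\equiv0\},\\
l_\beta^*&=\inf\{\J(u,v):\J'(u,v)=0,\ u\text{ and }v\text{ are non-constant}\}.
\end{align*}
As in \cite{MST}, minimizers for $g_\beta$ are \emph{ground states} and minimizers for $l_\beta$ are \emph{least energy solutions}. We call the parameters \emph{resonant} if
\begin{equation}\label{res}
\beta=-1\quad\text{and}\quad \lambda_1+\lambda_2=-2\mu_j\ \text{ for some }j.
\end{equation}

\smallskip\noindent\textbf{Arbitrary coupling.}
Together with \cite[Theorem 1.1]{MST}, which covers $\beta>0$, the first result shows that ground states exist for all values of the parameters.

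\begin{theorem}\label{T1}
Let $N\le4$, $\lambda_1,\lambda_2\in\R$ and $\beta\le0$. Then $g_\beta$ is achieved.
\end{theorem}

Several restrictions in \cite{MST} serve to prevent fully non-trivial solutions from converging to a semi-trivial one. This need not be prevented. Since $\J$ is real analytic, the energy is eventually constant along any convergent sequence of solutions.

\begin{theorem}\label{T2}
Let $N\le3$, and let $\lambda_1,\lambda_2,\beta\in\R$ be non-resonant. For every $a\in\R$, the functional $\J$ has finitely many critical values in $(-\infty,a]$. In particular, each of $l_\beta$ and $l_\beta^*$ is achieved whenever the set defining it is non-empty.
\end{theorem}

In symmetric domains this settles the problem for essentially all parameters, including the intermediate couplings of both signs.

\begin{theorem}\label{T3}
Let $N\le3$. Assume that $N=1$, or that $\Omega$ is invariant under the rotations of the $(x_1,x_2)$-plane. Then $l_\beta$ and $l_\beta^*$ are achieved for all non-resonant $\lambda_1,\lambda_2,\beta\in\R$ with $\beta\ne1$.
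\end{theorem}

The condition $\beta\neq1$ cannot be dropped.

\begin{proposition}\label{P4}
Let $\Omega=(0,1)$, $\beta=1$, $\lambda_1=-1+\delta$ and $\lambda_2=-1-\delta$, with $0<|\delta|<1/12$. Then \eqref{P} has no fully non-trivial solution, of any sign.
\end{proposition}

\smallskip\noindent\textbf{Competitive case $\beta<0$.}
The next two results hold in every domain.

\begin{theorem}\label{T5}
Let $N\le3$, and let $\lambda_1,\lambda_2\in\R$ and $\beta<0$ be non-resonant. Then \eqref{P} has a least energy solution in each of the following cases:
\begin{itemize}
\item[$(i)$] $\beta<-1$;
\item[$(ii)$] $\max\{\lambda_1,\lambda_2\}\ge0$;
\item[$(iii)$] $\beta>-1$, and either $\min\{\lambda_1,\lambda_2\}>-\mu_2$ or $\lambda_1=\lambda_2$;
\item[$(iv)$] $|\beta|$ is small enough.
\end{itemize}
The level $l_\beta^*$ is achieved in cases $(ii)$--$(iv)$, and also for $|\beta|$ large enough. In case $(ii)$ there are fully non-trivial solutions of arbitrarily large energy with one positive component.
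\end{theorem}

\begin{theorem}\label{T6}
Let $N=4$, $\lambda_1,\lambda_2\in\R$ and $\beta<0$. Then \eqref{P} has a least energy solution in each of the following cases:
\begin{itemize}
\item[$(i)$] $|\beta|$ is small enough or large enough;
\item[$(ii)$] $\min\{\lambda_1,\lambda_2\}\ge0$;
\item[$(iii)$] $\max\{\lambda_1,\lambda_2\}=0$ and $\beta\ne-1$;
\item[$(iv)$] $\max\{\lambda_1,\lambda_2\}<0$ and $\beta<-1$.
\end{itemize}
\end{theorem}

Here ``small'' and ``large'' depend on $\lambda_1,\lambda_2$ and $\Omega$. In Theorem \ref{T6}, the case $\lambda_1,\lambda_2>0$ is \cite[Theorem 1.5]{MST}, and we quote it from there.

For $\beta^2\ne1$, a constant fully non-trivial solution $(c_1,c_2)$ exists exactly when both numbers
\begin{equation}\label{const}
c_1^2=\frac{\lambda_1-\beta\lambda_2}{1-\beta^2},\qquad c_2^2=\frac{\lambda_2-\beta\lambda_1}{1-\beta^2}
\end{equation}
are positive. Its energy is $\frac14(\lambda_1c_1^2+\lambda_2c_2^2)|\Omega|$. For $\beta=-1$ such solutions exist only if $\lambda_1+\lambda_2=0$. For all other $\beta<0$ and $\lambda_1,\lambda_2$, the least energy solutions above are therefore non-constant.

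\begin{remark}
One would like Theorem \ref{T3} to hold in every domain. We do not prove this. By Theorem \ref{T2}, all that is missing is the existence of one suitable solution. For $l_\beta$ and non-resonant $\beta<0$, the remaining cases have $N\in\{2,3\}$, $\lambda_1,\lambda_2<0$ and $\beta\in[-1,0)$. We also leave open the cases of dimension four outside Theorem \ref{T6}, and we do not decide whether $l_\beta=l^*_\beta$ when constant solutions exist.
\end{remark}

\subsection{Some extensions to the Dirichlet case}
In the next statement, resonance is defined by \eqref{res} with $\mu_j^D$ in place of $\mu_j$.

\begin{theorem}\label{T7}
Let $N\le3$ and impose $u=v=0$ on $\partial\Omega$. Theorems \ref{T1}, \ref{T2} and \ref{T3} remain true. Moreover, in every domain and for non-resonant parameters with $\beta<0$, there is a least energy solution in each of the following cases:
\begin{itemize}
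\item[$(i)$] $|\beta|$ is large enough or small enough;
\item[$(ii)$] $\max\{\lambda_1,\lambda_2\}\ge-\mu_1^D$;
\item[$(iii)$] $\beta>-1$ and $\min\{\lambda_1,\lambda_2\}>-\mu_2^D$;
\item[$(iv)$] $\lambda_1=\lambda_2$ and $\beta\ne-1$.
\end{itemize}
\end{theorem}

The range $-1<\beta<0$ overlaps with \cite{XST1}. The open case $\beta<-1$, $\lambda_1,\lambda_2\le-\mu_1^D$ is solved completely in rotationally symmetric domains, and for large $|\beta|$ in all domains.

\smallskip\noindent\textbf{Structure of the paper.}
Section 2 collects compactness results and facts on the scalar equation. Theorems \ref{T1} and \ref{T2} are proved in Section 3. Sections 4 and 5 construct solutions in the competitive case and prove Theorems \ref{T5} and \ref{T6}. Section 6 treats symmetric domains and the Dirichlet problem.

\subsection{Notation}
We write $|\cdot|_p$ for the $L^p$ norm, $\|z\|^2=|\nabla z|_2^2+|z|_2^2$, $z_\pm=\max\{\pm z,0\}$ and $\bu=(u,v)$. We set
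\[
B_\lambda(z)=|\nabla z|_2^2+\lambda|z|_2^2,\qquad \Psi_\lambda(z)=\tfrac12B_\lambda(z)-\tfrac14|z|_4^4,
\]
\[
B(\bu)=B_{\lambda_1}(u)+B_{\lambda_2}(v),\qquad G(\bu)=\int_\Omega(u^4+2\beta u^2v^2+v^4).
\]
The least energy of a nonzero solution of \eqref{Q} is $L_\lambda$, and $L=\min\{L_{\lambda_1},L_{\lambda_2}\}$. Let $\varphi_j$ be orthonormal eigenfunctions associated with $\mu_j$, let $k(\lambda)=\#\{j:\mu_j\le-\lambda\}$, and let $\tilde H_\lambda=\operatorname{span}\{\varphi_j:j\le k(\lambda)\}$.

For $V\in L^2(\Omega)$, $\Lambda_j(V)$ is the $j$-th eigenvalue of $-\Delta+V$, and $\Lambda_0(V)=-\infty$. Thus $\Lambda_j(\lambda-V)\le0$ if and only if $B_\lambda(\phi)\le\int V\phi^2$ on some $j$-dimensional subspace. Finally, $S$ is the best Sobolev constant in $\R^4$.

\section{Preliminaries}

Weak solutions are bounded and classical in $\Omega$; see \cite[Proposition 2.3]{MST}. Solutions of \eqref{Q} and finite sums of eigenfunctions are real analytic in $\Omega$. Hence they are nonzero almost everywhere, unless they vanish identically. For $N=4$ we use Cherrier's inequality \cite{Ch}: for each $\eps>0$,
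\begin{equation}\label{cher}
|z|_4^2\le\Big(\frac{\sqrt2}{S}+\eps\Big)|\nabla z|_2^2+C_\eps|z|_2^2\qquad\text{for all }z\in H^1(\Omega).
\end{equation}

We call $\{\bu_n\}\subset H$ \emph{almost critical} if $\sup_n\J(\bu_n)<\infty$, $\J'(\bu_n)\to0$ and $\langle\J'(\bu_n),\bu_n\rangle\to0$. For such a sequence,
\begin{equation}\label{ac}
4\J(\bu_n)=B(\bu_n)+o(1)=G(\bu_n)+o(1).
\end{equation}

\begin{lemma}\label{bdd}
Let $\{\bu_n\}$ be almost critical with $\|\bu_n\|\to\infty$. Then the parameters are resonant, and
\[
\liminf_n\J(\bu_n)\ge\tfrac1{16}(\lambda_1-\lambda_2)^2|\Omega|.
\]
\end{lemma}

\begin{proof}
Pass to a subsequence which realizes the lower limit and along which $\hat\bu_n=\bu_n/\|\bu_n\|$ converges to $(\hat u,\hat v)$ weakly and a.e. By \eqref{ac}, $\limsup B(\hat\bu_n)\le0$. So $(\hat u,\hat v)\ne(0,0)$, since otherwise $B(\hat\bu_n)\to1$. Dividing $\J'(\bu_n)=o(1)$ by $\|\bu_n\|^3$, we get
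\[
\hat u(\hat u^2+\beta\hat v^2)=0=\hat v(\hat v^2+\beta\hat u^2)\quad\text{a.e.}
\]
This forces $\beta=-1$ and $\hat u^2=\hat v^2$.

Now $P_n=u_n^2-v_n^2$ satisfies $|P_n|_2^2=4\J(\bu_n)+o(1)$, so we may assume $P_n\wto P$ in $L^2$. Divide the equations by $\|\bu_n\|$ and test them with functions in $C^1(\overline\Omega)$. Since $\hat\bu_n$ converges strongly in $L^2$, we obtain
\[
-\Delta\hat u+\lambda_1\hat u=P\hat u,\qquad-\Delta\hat v+\lambda_2\hat v=-P\hat v
\]
weakly, with the boundary conditions. In particular $\hat u,\hat v\in W^{2,4/3}_{\rm loc}(\Omega)$, so $\Delta\hat u=\pm\Delta\hat v$ a.e. on $\{\hat u=\pm\hat v\}$. These two sets cover $\Omega$, and therefore $(\lambda_1-P)\hat u=(\lambda_2+P)\hat u$ a.e.

It follows that $-\Delta\hat u+\frac{\lambda_1+\lambda_2}2\hat u=0$, which gives \eqref{res}. As an eigenfunction, $\hat u$ is nonzero a.e. Hence $P\equiv\frac{\lambda_1-\lambda_2}{2}$, and the estimate follows from weak lower semicontinuity.
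\end{proof}

\begin{lemma}\label{cpt}
Let $\{\bu_n\}$ be almost critical, with $\bu_n\wto\bu$ and $\J(\bu_n)\to c$. Then $\J'(\bu)=0$.
\begin{itemize}
\item[$(i)$] If $N\le3$, the convergence is strong.
\item[$(ii)$] If $N=4$ and $\beta\le0$, then along a subsequence $c\ge\J(\bu)+pS^2/8$, where $p\in\{0,1,2\}$ is the number of components that do not converge strongly.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume a.e. convergence. The cubic terms then converge weakly in $L^{4/3}$, so $\J'(\bu)=0$. Put $\theta_n=u_n-u$ and $\sigma_n=v_n-v$. Testing $\J'(\bu_n)$ with $(\theta_n,0)$ gives
\[
|\nabla\theta_n|_2^2=|\theta_n|_4^4+\beta\int_\Omega v_n^2\theta_n^2+o(1).
\]
If $N\le3$, the right-hand side tends to $0$. In case $(ii)$, assume that $|\nabla\theta_n|_2^2\to\xi_1$. By \eqref{cher}, $\xi_1\le2\xi_1^2/S^2$, so $\xi_1=0$ or $\xi_1\ge S^2/2$. The same holds for $\xi_2=\lim|\nabla\sigma_n|_2^2$. Finally, \eqref{ac} gives $4c=4\J(\bu)+\xi_1+\xi_2$.
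\end{proof}

The next lemma is an instance of a classical principle for analytic functionals \cite{FNSS,Si}.

\begin{lemma}\label{loj}
If $\bu_n$ are solutions of \eqref{P} and $\bu_n\to\bu$ in $H$, then $\J(\bu_n)=\J(\bu)$ for all large $n$.
\end{lemma}

\begin{proof}
The map $\nabla\J:H\to H$ is a continuous polynomial. Its derivative at $\bu$ is a self-adjoint compact perturbation of the identity. This is also true for $N=4$, since multiplication by an $L^2$ function is compact from $H^1$ to its dual.

Let $K$ be the kernel of this derivative. By the analytic implicit function theorem, the points near $\bu$ at which $\nabla\J\in K$ have the form $\bu+\xi+h(\xi)$, where $\xi\in K$ and $h$ is analytic with values in $K^\perp$. For large $n$, the solutions $\bu_n$ therefore correspond to critical points $\xi_n\to0$ of the analytic function $f(\xi)=\J(\bu+\xi+h(\xi))$.

Since $\dim K<\infty$, the inequality of \L ojasiewicz \cite{Lo} gives $|f(\xi)-f(0)|^\vartheta\le C|\nabla f(\xi)|$ near $0$, for some $\vartheta\in(0,1)$. Thus $f(\xi_n)=f(0)$.
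\end{proof}

For $N=4$, fix a point $x_0\in\partial\Omega$ of positive mean curvature. Let $\eta$ be a radial cut-off function equal to $1$ near $x_0$ and supported in a ball $B_\rho(x_0)$, with $\rho$ as small as we wish. Put $w_\eps=\sqrt8\,\eps\,\eta/(\eps^2+|x-x_0|^2)$. As $\eps\to0$, both $|\nabla w_\eps|_2^2$ and $|w_\eps|_4^4$ tend to $S^2/2$, and
\begin{equation}\label{bub}
\frac{|\nabla w_\eps|_2^4}{|w_\eps|_4^4}\le\frac{S^2}2-c\eps,\qquad |w_\eps|_1+|w_\eps|_3^3=O(\eps),\qquad|w_\eps|_2^2=O(\eps^2|\log\eps|)
\end{equation}
for some $c>0$; see \cite{AM,Wang}.

\begin{lemma}\label{test}
Let $N=4$, $\lambda\in\R$ and $\tau\ge0$. Let $F=\{0\}$, or let $F=\tilde H_\lambda$ and $\tau<1$. For small $\eps$, the function $\Psi_\lambda(z)+\frac{\tau}{4|\Omega|}|z|_2^4$ tends to $-\infty$ at infinity in $F\oplus\R w_\eps$, and its maximum there is less than $S^2/8$.
\end{lemma}

\begin{proof}
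Write $z=\phi+tw_\eps$ with $\phi\in F$. On $F$ we have $|\phi|_\infty+|\Delta\phi|_\infty\le C\|\phi\|$ and, by H\"older's inequality, $\Psi_\lambda(\phi)+\frac\tau{4|\Omega|}|\phi|_2^4\le-c\|\phi\|^4$. Moreover $\int\nabla\phi\cdot\nabla w_\eps=-\int w_\eps\Delta\phi$.

Expand the function and drop the term $-\frac32t^2\int\phi^2w_\eps^2$. By \eqref{bub}, what remains is at most
\[
\frac{t^2}2|\nabla w_\eps|_2^2-\frac{t^4}4|w_\eps|_4^4-c\|\phi\|^4+C\eps\|\phi\|T^3+C\eps^{3/2}T^4,\qquad T=1+|t|+\|\phi\|.
\]
For small $\eps$, this tends to $-\infty$ as $T\to\infty$ and is negative outside a ball independent of $\eps$. In that ball we use $C\eps s-cs^4\le C'\eps^{4/3}$ and obtain the bound $S^2/8-c\eps/4+O(\eps^{4/3})$.
\end{proof}

\smallskip\noindent\textbf{The scalar equation.}
We shall describe solutions through their potentials. Optimizing a potential under a constraint on a higher eigenvalue is an idea used by Ammann and Humbert \cite{AH} for the Yamabe equation.

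\begin{lemma}\label{lsc}
Let $V_n\wto V$ in $L^2$ and $\Lambda_j(\lambda-V_n)\le0$. If $N=4$, assume that $\limsup|V_n|_2^2<S^2/2$. Then $\Lambda_j(\lambda-V)\le0$.
\end{lemma}

\begin{proof}
Let $E_n$ be $j$-dimensional spaces on which $B_\lambda(\phi)\le\int V_n\phi^2$. Suppose that $\phi_n\in E_n$, $\|\phi_n\|=1$ and $\phi_n\wto\phi$. Put $\theta_n=\phi_n-\phi$. Since $\phi\theta_n\to0$ in $L^2$,
\[
0\ge B_\lambda(\phi)-\int V\phi^2+|\nabla\theta_n|_2^2-\int V_n\theta_n^2+o(1)\ge B_\lambda(\phi)-\int V\phi^2+c|\nabla\theta_n|_2^2+o(1)
\]
with $c>0$. Here we used the compact embedding if $N\le3$, and \eqref{cher} if $N=4$. Hence $\phi\ne0$ and $B_\lambda(\phi)\le\int V\phi^2$. So the weak limits of orthonormal bases of $E_n$ are linearly independent, and the inequality holds on their span.
\end{proof}

\begin{lemma}\label{mult}
Let $V,\varrho\in L^2$ and suppose that $\Lambda_{j-1}(\lambda-V)<0$ and $\Lambda_j(\lambda-V)\le0$. Assume that $\int\varrho h\ge0$ for every $h\in L^2$ such that $\Lambda_j(\lambda-V-th)\le0$ for all small $t>0$. Then $\varrho=z^2$, where $z\in H^1(\Omega)$ solves $-\Delta z+\lambda z=Vz$ with the boundary condition. If $\Lambda_j(\lambda-V)<0$, then $z=0$.
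\end{lemma}

\begin{proof}
If $\Lambda_j<0$, every $h$ is allowed and $\varrho=0$. Otherwise let $\phi_1,\dots,\phi_j$ be the first orthonormal eigenfunctions of $-\Delta+\lambda-V$, and let $\int h\phi_j^2>0$. In this basis, the perturbed form has the matrix
\[
\operatorname{diag}(\Lambda_1,\dots,\Lambda_{j-1},0)-t\Big(\int h\phi_a\phi_b\Big)_{a,b}.
\]
For small $t>0$ its upper left block of order $j-1$ is negative definite, and the Schur complement is $-t\int h\phi_j^2+O(t^2)<0$. So every such $h$ is allowed. It follows that $\varrho$ is a non-negative multiple of $\phi_j^2$.
\end{proof}

\begin{lemma}\label{scal}
Let $N\le4$, $\lambda\in\R$ and $k=k(\lambda)$. Then
\begin{equation}\label{dual1}
L_\lambda=\min\big\{\tfrac14|V|_2^2:\ \Lambda_{k+1}(\lambda-V)\le0\big\}.
\end{equation}
Every minimizer $V$ is the square of a least energy solution of \eqref{Q}, and $B_\lambda(\phi)-\int V\phi^2$ is negative definite on $\tilde H_\lambda$. Moreover $0<L_\lambda\le\frac14(\mu_{k+1}+\lambda)^2|\Omega|$, and $L_\lambda<S^2/8$ if $N=4$.
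\end{lemma}

\begin{proof}
Let $m$ be the infimum in \eqref{dual1}. A constant potential gives $m\le\frac14(\mu_{k+1}+\lambda)^2|\Omega|$.

Let $E\supset\tilde H_\lambda$ have dimension $k+1$, and let $z\ne0$ be a critical point of $\Psi_\lambda|_E$. Then $B_\lambda(z)=|z|_4^4>0$, so $E=\tilde H_\lambda\oplus\R z$. On $E$, the form $B_\lambda(\phi)-\int z^2\phi^2$ has $z$ in its kernel, and it is non-positive on $\tilde H_\lambda$. Hence $V=z^2$ is admissible and $m\le\frac14|z|_4^4=\Psi_\lambda(z)$.

This applies to every nonzero solution $z$, so $m\le L_\lambda$. For $N=4$ it also applies to a maximum point of $\Psi_\lambda$ on $\tilde H_\lambda\oplus\R w_\eps$. Lemma \ref{test} then gives $m<S^2/8$.

By Lemma \ref{lsc} there is a minimizer $V$, and $V\ne0$. Since $V_+$ is also admissible, $V\ge0$. Nonzero elements of $\tilde H_\lambda$ are nonzero a.e., so the form is negative definite on $\tilde H_\lambda$. Lemma \ref{mult} with $\varrho=V$ gives $V=z^2$, where $z$ solves \eqref{Q}. Thus $m=L_\lambda$.
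\end{proof}

In particular, \emph{a solution of \eqref{P} with negative energy is fully non-trivial}.

\section{Ground states and least energy levels}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemmas \ref{bdd} and \ref{cpt}, the set of solutions with $\J\le a$ is compact. By Lemma \ref{loj}, $\J$ is locally constant on this set. Hence it takes finitely many values there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We have $g_\beta\le L$. Let $\{\bu_n\}$ be a minimizing sequence of nonzero solutions.

\textbf{Step 1: bounded sequences.} Assume that $\bu_n\wto\bu$. If the convergence is not strong along any subsequence, then $N=4$ and Lemma \ref{cpt} gives $\J(\bu)\le g_\beta-S^2/8<0$. So $\bu$ is a nonzero solution with energy below $g_\beta$, which is impossible. Hence a subsequence converges strongly. By Lemma \ref{loj}, its terms are eventually ground states.

\textbf{Step 2: unbounded sequences.} By Lemma \ref{bdd} we have $\beta=-1$ and, after exchanging the components if necessary,
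\[
\lambda_1=-\mu_j+\delta,\qquad\lambda_2=-\mu_j-\delta,\qquad\delta\ge0,\qquad g_\beta\ge\tfrac14\delta^2|\Omega|.
\]
If $\delta=0$, then $(\varphi_j,\varphi_j)$ is a solution of zero energy, hence a ground state. If $\delta>0$, then $j\ge k(\lambda_1)+1$, and Lemma \ref{scal} gives $L_{\lambda_1}\le\frac14\delta^2|\Omega|\le g_\beta$. So a semi-trivial solution is a ground state.
\end{proof}

In the critical case we use the following substitute for Theorem \ref{T2}.

\begin{proposition}\label{att4}
Let $N=4$, and let $\lambda_1,\lambda_2$ and $\beta\le0$ be non-resonant. The level $l_\beta$ is achieved if either
\begin{itemize}
\item[$(i)$] $l_\beta<S^2/8$, or
\item[$(ii)$] $l_\beta<L+S^2/8$ and neither $-\lambda_1$ nor $-\lambda_2$ is an eigenvalue.
\end{itemize}
\end{proposition}

\begin{proof}
A minimizing sequence is bounded by Lemma \ref{bdd}, so we may assume $\bu_n\wto\bu$. If a subsequence converges strongly, Lemma \ref{loj} concludes the proof. Otherwise $\J(\bu)\le l_\beta-S^2/8$, so $\bu$ is not fully non-trivial. In case $(i)$ this contradicts $\J(\bu)<0$.

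In case $(ii)$ we have $\J(\bu)<L$, so $\bu=0$. Since $l_\beta<S^2/4$, Lemma \ref{cpt} shows that one component converges strongly, say $v_n\to0$. The functions $\hat v_n=v_n/\|v_n\|$ satisfy
\[
-\Delta\hat v_n+\lambda_2\hat v_n+|\beta|u_n^2\hat v_n=v_n^2\hat v_n.
\]
Along a subsequence $u_n^2\hat v_n\wto0$ in $L^{4/3}$. The weak limit of $\hat v_n$ thus lies in the kernel of $-\Delta+\lambda_2$, and is zero. Hence $B_{\lambda_2}(\hat v_n)\to1$. But testing with $\hat v_n$ gives $B_{\lambda_2}(\hat v_n)\le o(1)$, a contradiction.
\end{proof}

\section{Weakly competitive case}

Let $|\beta|<1$. For $V,W\in L^2(\Omega)$ and $i,j\ge1$, define
\[
\E(V,W)=\frac1{4(1-\beta^2)}\int_\Omega(V^2-2\beta VW+W^2),
\]
\[
m_\beta(i,j)=\inf\big\{\E(V,W):\ \Lambda_i(\lambda_1-V)\le0,\ \Lambda_j(\lambda_2-W)\le0\big\}.
\]
The functional $\E$ is convex, and
\begin{equation}\label{equiv}
\frac{|V|_2^2+|W|_2^2}{4(1+|\beta|)}\le\E(V,W)\le\frac{|V|_2^2+|W|_2^2}{4(1-|\beta|)}.
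\end{equation}
For $N\le3$, the infimum is achieved by Lemma \ref{lsc}.

\begin{lemma}\label{pure}
Let $(V,W)$ achieve $m_\beta(i,j)$, and suppose that
\begin{equation}\label{gap}
\Lambda_{i-1}(\lambda_1-V)<0,\qquad\Lambda_{j-1}(\lambda_2-W)<0.
\end{equation}
Then $V=u^2+\beta v^2$ and $W=v^2+\beta u^2$, where $(u,v)$ solves \eqref{P} and $\J(u,v)=m_\beta(i,j)$. If $\beta\le0$, then $i>k(\lambda_1)$ implies $u\not\equiv0$, and $j>k(\lambda_2)$ implies $v\not\equiv0$.
\end{lemma}

\begin{proof}
Write $V=\varrho+\beta\sigma$ and $W=\sigma+\beta\varrho$. The partial gradients of $\E$ are $\varrho/2$ and $\sigma/2$. Apply Lemma \ref{mult} in each variable. This gives $\varrho=u^2$ and $\sigma=v^2$, with $-\Delta u+\lambda_1u=Vu$ and $-\Delta v+\lambda_2v=Wv$. So $(u,v)$ solves \eqref{P}, and $\E(V,W)=\frac14G(u,v)=\J(u,v)$.

If $\beta\le0$ and $u\equiv0$, then $V\le0$. Hence $\mu_i+\lambda_1\le\Lambda_i(\lambda_1-V)\le0$, that is, $i\le k(\lambda_1)$. The same argument applies to $v$.
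\end{proof}

\begin{proposition}\label{low}
Let $N\le3$, $-1<\beta<0$ and $\lambda_1,\lambda_2>-\mu_2$. Then \eqref{P} has a fully non-trivial solution.
\end{proposition}

\begin{proof}
Take $i=k(\lambda_1)+1\le2$ and $j=k(\lambda_2)+1\le2$. The first eigenvalue of an operator with $L^2$ potential is simple, so \eqref{gap} holds at any minimizer. Apply Lemma \ref{pure}.
\end{proof}

\begin{proposition}\label{small}
Let $N\le4$ and $\lambda_1,\lambda_2\in\R$. Put $T=0$ if $-\lambda_2$ is an eigenvalue, and $T=L_{\lambda_2}$ otherwise. For $\beta<0$ close to $0$, there is a fully non-trivial solution with energy at most $(L_{\lambda_1}+T)/(1-|\beta|)$.
\end{proposition}

\begin{proof}
Let $i=k(\lambda_1)+1$, and let $j$ be the least index with $\mu_j+\lambda_2\ge0$. In both cases,
\begin{equation}\label{Tmin}
T=\min\big\{\tfrac14|W|_2^2:\ \Lambda_j(\lambda_2-W)\le0\big\}.
\end{equation}
For each minimizer $W$, the form $B_{\lambda_2}(\phi)-\int W\phi^2$ is negative definite on $\operatorname{span}\{\varphi_1,\dots,\varphi_{j-1}\}$. This is Lemma \ref{scal} if $T>0$, and it is clear if $T=0$.

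\textbf{Step 1: existence of a minimizer.} By \eqref{equiv}, $m_\beta(i,j)\le(L_{\lambda_1}+T)/(1-|\beta|)$. Combining this with \eqref{dual1}, \eqref{Tmin} and \eqref{equiv}, we see that admissible pairs with $\E\le m_\beta(i,j)+|\beta|$ satisfy
\begin{equation}\label{near}
\tfrac14|V|_2^2\le L_{\lambda_1}+C|\beta|,\qquad\tfrac14|W|_2^2\le T+C|\beta|.
\end{equation}
For $N=4$ and small $|\beta|$, both bounds are below $S^2/8$. So Lemma \ref{lsc} gives a minimizer $(V_\beta,W_\beta)$.

\textbf{Step 2: condition \eqref{gap}.} Let $\beta_n\to0$. By \eqref{near} and Lemma \ref{lsc}, a subsequence of $(V_{\beta_n},W_{\beta_n})$ converges weakly to a pair of minimizers of \eqref{dual1} and \eqref{Tmin}. The limit forms are negative definite on the spans of the first $i-1$ and $j-1$ eigenfunctions, respectively. These spaces are finite dimensional, so the same is true for large $n$. Thus \eqref{gap} holds for small $|\beta|$.

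\textbf{Step 3: conclusion.} Lemma \ref{pure} gives a solution with $u\not\equiv0$, and with $v\not\equiv0$ if $T>0$. Suppose that $T=0$ and $v\equiv0$. Then $W_\beta=-|\beta|u^2$. On the orthogonal complement of $\varphi_1,\dots,\varphi_{j-1}$, the form $B_{\lambda_2}$ is non-negative and vanishes only on eigenfunctions, which are nonzero a.e. Hence $B_{\lambda_2}(\phi)+|\beta|\int u^2\phi^2$ is positive there. This gives $\Lambda_j(\lambda_2-W_\beta)>0$, a contradiction.
\end{proof}

\section{Competitive case with one positive component}

Throughout this section $b=-\beta>0$. We look for $v>0$ and use the evenness of the energy in $u$. For definite systems this strategy goes back to Sato and Wang \cite{SaW}, and the reduction to an $L^4$ sphere follows Chen, Lin and Zou \cite{CLZ}. In the indefinite case the reduced functional may have additional critical points, which we have to identify and exclude.

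Let $\Sigma=\{y\in H^1(\Omega):|y_+|_4=1\}$, a closed $C^2$ hypersurface. Define
\[
q(u,y)=\int_\Omega\big(|\nabla y|^2+\lambda_2y_+^2+y_-^2+bu^2y^2\big),\qquad
\Phi(u,y)=\Psi_{\lambda_1}(u)+\tfrac14\big(q(u,y)_+\big)^2.
\]
Then $\Phi$ is of class $C^1$ on $H^1(\Omega)\times\Sigma$, it is even in $u$, and $\Phi\ge\Psi_{\lambda_1}$. Also
\begin{equation}\label{qb}
\|y\|^2+b\int_\Omega u^2y^2\le q(u,y)+C\qquad\text{for }y\in\Sigma.
\end{equation}
Let $Z_d$ be the orthogonal complement of $\varphi_1,\dots,\varphi_{d-1}$.

\begin{proposition}\label{minimax}
Let the parameters be non-resonant. Let $E\subset H^1(\Omega)$ be a subspace of dimension $d$, let $y_0\in\Sigma$ and let $r,\alpha>0$. Assume that
\[
\Phi(u,y)\ge\alpha\quad\text{if }u\in Z_d,\ \|u\|=r,\ y\in\Sigma,
\]
and that $\Phi(u,y_0)\to-\infty$ as $\|u\|\to\infty$ in $E$. Put $\bar c=\max_E\Phi(\cdot,y_0)$. If $N=4$, assume that $\bar c<S^2/8$. Then one of the following holds:
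\begin{itemize}
\item[$(a)$] \eqref{P} has a solution with $v>0$ and $\alpha\le\J(u,v)\le\bar c$;
\item[$(b)$] $(\mathcal Q_{\lambda_1})$ has a solution $u$ with $\alpha\le\Psi_{\lambda_1}(u)\le\bar c$ and $\Lambda_1(\lambda_2+bu^2)\le0$;
\item[$(c)$] $N=4$ and $l_\beta<0$.
\end{itemize}
\end{proposition}

\begin{proof}
\textbf{Step 1: the minimax level.} Let $D$ be a closed ball in $E$, centred at $0$ and of radius larger than $r$, such that $\Phi(\cdot,y_0)\le0$ on $\partial D$. Let $\Gamma$ be the class of continuous maps $(\gamma_1,\gamma_2):D\to H^1(\Omega)\times\Sigma$ with $\gamma_1$ odd, $\gamma_2$ even and $\gamma(u)=(u,y_0)$ on $\partial D$. Set $c=\inf_\Gamma\max_D\Phi\circ\gamma$, so that $c\le\bar c$.

The set $\{\|\gamma_1\|<r\}$ is a bounded symmetric open neighbourhood of $0$ in $E$. By the Borsuk--Ulam theorem, its boundary contains a point at which $\gamma_1\in Z_d$. Thus $c\ge\alpha$.

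The deformation lemma in Cerami's form \cite{BBF}, with a vector field equivariant under $(u,y)\mapsto(-u,y)$, yields $(u_n,y_n)$ such that
\[
\Phi(u_n,y_n)\to c,\qquad(1+\|u_n\|+\|y_n\|)\,\|d\Phi(u_n,y_n)\|\to0.
\]
Put $t_n=(q(u_n,y_n)_+)^{1/2}$ and $v_n=t_ny_n$. Up to a subsequence, either $\inf t_n>0$ or $t_n\to0$.

\textbf{Step 2: the case $\inf t_n>0$.} Let $I(u,v)=\Psi_{\lambda_1}(u)+\frac12q(u,v)-\frac14|v_+|_4^4$. Then
\[
I(u_n,v_n)=\Phi(u_n,y_n),\qquad\partial_uI(u_n,v_n)=\partial_u\Phi(u_n,y_n),\qquad\partial_vI(u_n,v_n)[v_n]=0.
\]
For $\phi\in H^1(\Omega)$, the function $\psi=\phi-y_n\int(y_n)_+^3\phi$ is tangent to $\Sigma$ at $y_n$, and $\|\psi\|\le C(1+\|y_n\|)\|\phi\|$. A direct computation gives
\[
d\Phi(u_n,y_n)[0,\psi]=t_n\,\partial_vI(u_n,v_n)[\phi].
\]
Hence $I'(u_n,v_n)\to0$ and $\langle I'(u_n,v_n),(u_n,v_n)\rangle\to0$. Testing with $(v_n)_-$ gives $\|(v_n)_-\|\to0$. Since
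\[
\J(u,v)-I(u,v)=\tfrac{\lambda_2-1}2|v_-|_2^2-\tfrac14|v_-|_4^4,
\]
the sequence $(u_n,v_n)$ is almost critical for $\J$ at level $c$. It is bounded by Lemma \ref{bdd}.

If a subsequence converges strongly, the limit is a solution with $v\ge0$ and $|v|_4\ge\inf t_n$. The strong maximum principle gives $(a)$. Otherwise $N=4$, and by Lemma \ref{cpt} the weak limit has energy at most $c-S^2/8<0$. This gives $(c)$.

\textbf{Step 3: the case $t_n\to0$.} By \eqref{qb}, both $\|y_n\|$ and $\int u_n^2y_n^2$ are bounded. We have
\[
\Psi_{\lambda_1}'(u_n)[\phi]=\partial_u\Phi(u_n,y_n)[\phi]-bt_n^2\int_\Omega u_ny_n^2\phi,
\]
and the last integral is at most $|u_ny_n|_2|y_n|_4|\phi|_4$ in absolute value. For $\phi=u_n$ it is bounded. So $(u_n,0)$ is almost critical at level $c$. Its weak limit has non-negative energy, and Lemmas \ref{bdd} and \ref{cpt} give $u_n\to u$ along a subsequence. The limit solves $(\mathcal Q_{\lambda_1})$ and has energy $c$.

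Assume that $y_n\wto y$. Then $y\neq0$, since otherwise $\liminf q(u_n,y_n)\ge\liminf\|y_n\|^2>0$. By lower semicontinuity $q(u,y)\le0$. Hence $y_+\ne0$ and $q(u,y_+)\le0$, which is $(b)$.
\end{proof}

\begin{lemma}\label{hole}
Let $0<\alpha\le\bar c$, with $\bar c<S^2/8$ if $N=4$. Alternative $(b)$ fails for every $b>0$ if $\lambda_2\ge-\mu_1$. For arbitrary $\lambda_2$, it fails for all $b$ larger than a constant depending only on $\alpha,\bar c,\lambda_1,\lambda_2$ and $\Omega$.
\end{lemma}

\begin{proof}
If $\lambda_2\ge-\mu_1$, then $\Lambda_1(\lambda_2+bu^2)>0$ for every $u\not\equiv0$.

For the second claim, suppose that $(b)$ holds with $b_n\to\infty$ and solutions $u_n$. By Lemmas \ref{bdd} and \ref{cpt}, applied with $\beta=0$, we may assume that $u_n$ converges to a nonzero solution $u$. Choose $\phi_n$ with $|\phi_n|_2=1$ and
\[
B_{\lambda_2}(\phi_n)+b_n\int_\Omega u_n^2\phi_n^2\le0.
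\]
Then $\phi_n$ is bounded in $H^1$, and a subsequence converges in $L^2$ to some $\phi\ne0$. Fatou's lemma gives $u\phi=0$ a.e. This is impossible, since $u\ne0$ a.e.
\end{proof}

\subsection{The subcritical case}

\begin{proposition}\label{high}
Let $N\le3$, let $a\in\R$, and let the parameters be non-resonant. If $\lambda_2\ge-\mu_1$, or if $b$ is large enough depending on $a$, then \eqref{P} has a solution with $u\not\equiv0$, $v>0$ and $\J(u,v)>a$.
\end{proposition}

\begin{proof}
For $N\le3$, the positive solutions of $(\mathcal Q_{\lambda_2})$ are uniformly bounded in $L^\infty$. This is the blow-up estimate of Gidas and Spruck \cite{GS}; see \cite{LNT} for the Neumann problem. After increasing $a$, we may assume that $a>0$ and that all these solutions have energy below $a$.

By the compact embedding, $\sup\{|u|_4:u\in Z_d,\ \|u\|=1\}\to0$ as $d\to\infty$. So there are $d$ and $r$ such that $\Psi_{\lambda_1}\ge\alpha:=a+1$ on $\{u\in Z_d:\|u\|=r\}$.

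Take disjoint balls $\omega_1,\omega_2\subset\Omega$, a $d$-dimensional space $E\subset C_c^\infty(\omega_1)$, and $y_0\in\Sigma$ supported in $\omega_2$. On $E$, the function $\Phi(\cdot,y_0)$ equals $\Psi_{\lambda_1}$ plus a constant independent of $b$. So Proposition \ref{minimax} applies, with $\alpha$ and $\bar c$ independent of $b$. Lemma \ref{hole} excludes $(b)$. In $(a)$ we have $u\not\equiv0$ by the choice of $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
By Theorem \ref{T2}, it is enough to find one fully non-trivial solution for $l_\beta$, and one with non-constant components for $l_\beta^*$. Since $\beta\ne0$, if one component of a fully non-trivial solution is constant, then so is the other.

In case $(ii)$ we may assume $\lambda_2\ge0$. Proposition \ref{high} gives solutions of arbitrarily large energy, and these are eventually non-constant.

From now on let $\lambda_1,\lambda_2<0$. If $\beta<-1$, then \eqref{const} defines a fully non-trivial solution, with negative energy. This proves $(i)$. For large $|\beta|$, Proposition \ref{high} gives a solution with positive energy, which is therefore non-constant.

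If $-1<\beta<0$, there are no constant fully non-trivial solutions. Case $(iv)$ follows from Proposition \ref{small}. Case $(iii)$ follows from Proposition \ref{low} or, if $\lambda_1=\lambda_2$, from the solution $(1+\beta)^{-1/2}(z,z)$, where $z\neq0$ solves $(\mathcal Q_{\lambda_1})$.
\end{proof}

\subsection{The critical case}

\begin{proof}[Proof of Theorem \ref{T6}]
The case $\lambda_1,\lambda_2>0$ is \cite[Theorem 1.5]{MST}.

\textbf{Step 1: small $|\beta|$.} If one of the $-\lambda_i$ is an eigenvalue, we may assume it is $-\lambda_2$. Proposition \ref{small} and Lemma \ref{scal} then give $l_\beta<S^2/8$. Otherwise they give
\[
l_\beta\le\frac{L_{\lambda_1}+L_{\lambda_2}}{1-|\beta|}<L+\frac{S^2}8.
\]
In both cases Proposition \ref{att4} applies.

\textbf{Step 2: explicit solutions.} Let $\lambda_1,\lambda_2\le0$, not both zero, and let $\beta<-1$. The solution \eqref{const} has negative energy, so Proposition \ref{att4} applies. If $\lambda_1=\lambda_2=0$ and $\beta=-1$, every solution has energy $\frac14|u^2-v^2|_2^2\ge0$, and $(1,1)$ is a least energy solution.

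Up to exchanging the components, all remaining cases have $\lambda_2\le0$ and are non-resonant. Integrating the equation shows that $(\mathcal Q_{\lambda_2})$ has no positive solution. So $u\not\equiv0$ in alternative $(a)$ of Proposition \ref{minimax}, and both $(a)$ and $(c)$ give $l_\beta<S^2/8$. By Proposition \ref{att4}, it suffices to check the hypotheses of Proposition \ref{minimax} and to exclude $(b)$.

\textbf{Step 3: $\lambda_2=0$.} Lemma \ref{hole} excludes $(b)$. With $y_0=|\Omega|^{-1/4}$ we have
\[
\Phi(u,y_0)=\Psi_{\lambda_1}(u)+\frac{b^2}{4|\Omega|}|u|_2^4.
\]
If $\lambda_1>0$, or if $\lambda_1\le0$ and $b<1$, take $d=k(\lambda_1)+1$ and $E=\tilde H_{\lambda_1}\oplus\R w_\eps$. The hypotheses on $E$ follow from Lemma \ref{test}. Since $B_{\lambda_1}$ is positive definite on $Z_d$, the lower bound holds for small $r$.

If $\lambda_1=0$ and $b>1$, take $d=1$ and $E=\R w_\eps$. Lemma \ref{test} applies with $F=\{0\}$. We claim that $\Phi(u,y)\ge c\|u\|^4$ for small $\|u\|$ and all $y\in\Sigma$. Otherwise there are $(u_n,y_n)$ with $0<r_n=\|u_n\|\to0$ and $\Phi(u_n,y_n)\le o(r_n^4)$. Then
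\[
|\nabla u_n|_2^2+q(u_n,y_n)^2=O(r_n^4).
\]
Along a subsequence, $u_n/r_n$ converges in $H^1$ to a constant $s\ne0$, and $y_n\to|\Omega|^{-1/4}$ in $H^1$. Using $q\ge b\int u^2y^2$, we get
\[
\liminf_n r_n^{-4}\Phi(u_n,y_n)\ge\tfrac14(b^2-1)s^4|\Omega|>0,
\]
a contradiction.

\textbf{Step 4: $\lambda_1>0>\lambda_2$ and large $b$.} Cutting off a constant near $x_0$ costs $O(\rho^2)$ in Dirichlet energy. So for small $\rho$ there is a non-negative $y_0\in\Sigma$ which vanishes on $B_\rho(x_0)$ and satisfies $B_{\lambda_2}(y_0)<0$. Take $d=1$ and $E=\R w_\eps$, with $w_\eps$ supported in $B_\rho(x_0)$. Then $\Phi(\cdot,y_0)=\Psi_{\lambda_1}$ on $E$. By Lemma \ref{test}, the hypotheses hold with $\alpha>0$ and $\bar c<S^2/8$ independent of $b$. Lemma \ref{hole} excludes $(b)$ for large $b$.
\end{proof}

\section{Cooperative and competitive case in symmetric domains}

\subsection{The case $\beta\ne1$}
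The idea is to work in a symmetry class in which the frequencies are negligible.

\begin{proof}[Proof of Theorem \ref{T3}]
For $N\ge2$, let $X_p$ be the space of $z\in H^1(\Omega)$ that change sign under the rotation by $\pi/p$. For $\Omega=(0,\ell)$, extend $z$ to an even $2\ell$-periodic function and require $z(x+\ell/p)=-z(x)$.

In both cases $\nabla\J$ maps $X_p^2$ into itself, so critical points of $\J|_{X_p^2}$ solve \eqref{P}. Expanding in Fourier series gives $|\nabla z|_2^2\ge cp^2|z|_2^2$ on $X_p$. Given $\eps\in(0,1)$, we can therefore fix $p$ such that
\begin{equation}\label{comp}
(1-\eps)|\nabla z|_2^2\le B_{\lambda_i}(z)\le(1+\eps)|\nabla z|_2^2\qquad\text{for }z\in X_p,\ i=1,2.
\end{equation}
The space $X_p$ contains no nonzero constants. By Theorem \ref{T2}, it suffices to find a critical point in $X_p^2$ with two nonzero components.

\textbf{Step 1: $\beta\le0$.} We use the classical minimization of \cite{LW}. Let $\mathcal N$ be the set of $(u,v)\in X_p^2$ with $u,v\ne0$ and
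\[
A(u,v)\binom11=\binom{B_{\lambda_1}(u)}{B_{\lambda_2}(v)},\qquad\text{where}\quad A(u,v)=\begin{pmatrix}|u|_4^4&\beta|uv|_2^2\\ \beta|uv|_2^2&|v|_4^4\end{pmatrix}.
\]
Functions with disjoint supports show that $\mathcal N\neq\emptyset$. On $\mathcal N$ we have $\J=B/4$, and $|u|_4,|v|_4$ are bounded away from zero. A minimizing sequence therefore has a weak limit $(u,v)$ with nonzero components, for which the defining equalities become inequalities $\ge$.

So $A(u,v)$ is strictly diagonally dominant, and its inverse has non-negative entries. Hence $(s^2,t^2)=A(u,v)^{-1}(B_{\lambda_1}(u),B_{\lambda_2}(v))$ lies in $(0,1]^2$, and $(su,tv)$ minimizes $\J$ on $\mathcal N$. The Lagrange multipliers vanish, because $A$ is invertible on $\mathcal N$.

\textbf{Step 2: $0<\beta<1$.} Choose $\eps$ with $\beta(1+\eps)<1-\eps$. Lemmas \ref{lsc}, \ref{mult} and \ref{pure} hold, with the same proofs, when all forms are restricted to $X_p$. Take $i=j=1$, so that \eqref{gap} is empty. We get a minimizer $(V,W)$ and an associated critical point $(u,v)\in X_p^2$. It is nonzero, because $V=0$ is not admissible.

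Suppose that $u\equiv0$. Then $W=v^2\neq0$ and $V=\beta v^2$. By Lemma \ref{mult}, the first eigenvalue of $-\Delta+\lambda_2-v^2$ on $X_p$ is zero. So for $\phi\in X_p\setminus\{0\}$,
\[
\int_\Omega V\phi^2\le\beta B_{\lambda_2}(\phi)<B_{\lambda_1}(\phi).
\]
This contradicts the admissibility of $V$. In the same way $v\not\equiv0$.

\textbf{Step 3: $\beta>1$.} Choose $\eps$ with $2(1+\eps)^2<(1+\beta)(1-\eps)^2$. By the compact embedding, $B^2/G$ has a minimizer in $X_p^2\setminus\{0\}$, and a multiple of it is a critical point. Let $\varsigma>0$ be the infimum of $|\nabla z|_2^4/|z|_4^4$ on $X_p\setminus\{0\}$. By \eqref{comp}, the quotient is at least $(1-\eps)^2\varsigma$ on pairs with a zero component. On pairs $(z,z)$, its infimum is at most $2(1+\eps)^2\varsigma/(1+\beta)$, which is smaller. So the minimizer has two nonzero components.
\end{proof}

\subsection{The case $\beta=1$}

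\begin{proof}[Proof of Proposition \ref{P4}]
Suppose that $(u,v)$ is a fully non-trivial solution. Put
\[
P=u^2+v^2,\qquad\kappa=1+P/2,\qquad\omega=u'v-uv',\qquad M=u'v'+\kappa uv.
\]
The equations give
\begin{equation}\label{ode}
\omega(0)=0,\qquad\omega'=2\delta uv,\qquad M'=\big(\tfrac12(u^2-v^2)-\delta\big)\omega.
\end{equation}
Let $z_1=\sqrt\kappa\,u+\mathrm iu'$ and $z_2=\sqrt\kappa\,v+\mathrm iv'$. These functions never vanish, and $z_1\bar z_2=M+\mathrm i\sqrt\kappa\,\omega$.

The functions $u$ and $v$ are Neumann eigenfunctions of $-d^2/dx^2-P$, with eigenvalues $1-\delta\ne1+\delta$. By Sturm's theorem they have different numbers of zeros. So the argument of $z_1\bar z_2$ changes by a nonzero multiple of $\pi$ over $[0,1]$. In particular, $M$ vanishes somewhere.

The quantity $h=|z_1|^2+|z_2|^2-\delta(u^2-v^2)$ is constant. Since $P+P^2/2\le|z_1|^2+|z_2|^2$, we have
\[
\tfrac23h\le|z_1|^2+|z_2|^2\le2h,\qquad P\le2\sqrt h.
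\]
If $h\le1$, then $0\le P\le2$. Distinct eigenvalues of $-d^2/dx^2-P$ then differ by at least $\pi^2-2>2|\delta|$, a contradiction.

So $h>1$ and $\kappa\le2\sqrt h$. Let $\omega_*=\max|\omega|$. By \eqref{ode}, $|M'|\le\kappa\omega_*$, and therefore $|M|\le2\sqrt h\,\omega_*$. This gives
\[
|z_1z_2|^2=M^2+\kappa\omega^2\le6h\,\omega_*^2.
\]
Since $u^2,v^2\le2\kappa$, $\kappa u^2\le|z_1|^2$ and $\kappa v^2\le|z_2|^2$, we get
\[
u^2v^2\le2\min\{|z_1|^2,|z_2|^2\}\le\frac{4|z_1z_2|^2}{|z_1|^2+|z_2|^2}\le36\,\omega_*^2.
\]
Now \eqref{ode} yields $\omega_*\le12|\delta|\,\omega_*$. Hence $\omega\equiv0$ and $uv\equiv0$. This is impossible, because $u$ and $v$ have finitely many zeros.
\end{proof}

\subsection{Dirichlet boundary conditions}

\begin{proof}[Proof of Theorem \ref{T7}]
For $N\le3$, the lemmas and propositions of Sections 2--5 hold with the same proofs after replacing $H^1(\Omega)$ by $H_0^1(\Omega)$ and $\mu_j$ by $\mu_j^D$. In Lemma \ref{bdd} one tests with functions in $C_c^\infty(\Omega)$. The proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3} carry over as well, with odd extensions when $N=1$.

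It remains to find one fully non-trivial solution in each case. Cases $(i)$--$(iii)$ follow from Propositions \ref{high}, \ref{small} and \ref{low}.

In case $(iv)$ put $\lambda=\lambda_1=\lambda_2$. By $(ii)$ we may assume $\lambda<-\mu_1^D$. The pair $|1+\beta|^{-1/2}(z,z)$ is then a solution in both remaining ranges. For $\beta>-1$, take for $z$ a nonzero critical point of $\Psi_\lambda$. For $\beta<-1$, take a minimizer of $\frac12B_\lambda(z)+\frac14|z|_4^4$ on $H_0^1(\Omega)$; it is nonzero because $\lambda<-\mu_1^D$.
\end{proof}

\end{document}
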